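\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\def\R{\mathbb R}
\def\p{\partial}
\def\e{\varepsilon}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\bra{\langle}
\def\cet{\rangle}

\title[Determining a medium from one point]{Determining an unknown medium from wave measurements at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Gel'fand's inverse problem for the wave equation on a smooth
compact Riemannian manifold, with or without boundary. We show that
measurements at one point are enough: the Taylor series of the wave
kernel at a single interior or boundary point $p$, known up to time
$2T$, determines the topology, the metric and the potential in the
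ball of radius $T$ around $p$. The same holds for point transducers
placed at a sequence that converges to $p$ from sufficiently many
directions. In particular, a surface is determined by measurements at
any infinite set of boundary points, whereas no finite number of points
suffices in general. We assume no analyticity and no condition on the
geodesics or the spectrum. The proof confines waves to thin shells
around $p$ by cutoffs that are computed from the measurements.
\end{abstract}
\maketitle

\section{Introduction}
A point source at $y$ generates on a compact Riemannian manifold $M$
the wave
\begin{equation}\label{wave}
\begin{cases}
u_{tt}+Au=f(t)\delta_y\quad\text{in } M\times\R_+,\\
u|_{t=0}=u_t|_{t=0}=0,
\end{cases}
\end{equation}
where $A=-\Delta_g+q$ carries the Neumann boundary condition. If
$y\in\p M$, the source is a boundary flux concentrated at $y$.
Gel'fand's inverse problem asks for $M$, $g$ and $q$, given the
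responses to such sources on a set of measurement points.

In this paper we show that this set can be reduced to one point $p$,
provided that the transducer at $p$ emits and records multipoles of all
orders. Multipoles are not needed if we may use a suitable sequence of
points converging to $p$. For a surface, any infinite set of boundary
points will do. These statements resemble the identity theorem for
holomorphic functions, but the coefficients are only smooth and the
data have no analytic continuation in the space variables.

Let us recall which measurement sets are known to suffice. The boundary
control method of Belishev \cite{B87}, together with Tataru's theorem
\cite{Ta}, solves the problem for the whole boundary \cite{BK} and for
an open part of it \cite{KK,KKL}. Open subsets of the interior are
treated in \cite{HLOS}, and countable sets that are dense in an open set
in \cite{KLLY}. Krupchyk, Kurylev and Lassas \cite{KrKL} use a closed
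separating hypersurface, with either Cauchy data or a generic spectral
assumption. Recent advances concern nonsmooth spaces \cite{HL}, disjoint
sets of sources and receivers \cite{Y}, and a single frequency
\cite{OAI}. All three use open measurement sets.

The closest result for one point that we know is due to Hyv\"onen,
Piiroinen and Seiskari \cite{HPS}. They treat the planar Calder\'on
problem with a conductivity that is constant near the boundary. This
makes the relative data analytic, so that their Taylor series determines
the full data. For smooth media it has, to our knowledge, been open
whether one point, or a set with one accumulation point, can determine
the medium.

The difficulty is the following. The boundary control method locates a
point by comparing the domains of influence of different parts of the
measurement set. From one point we obtain only the concentric balls
$B(p,r)$, and these do not separate the points of a sphere.

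We start from the focusing construction of Dahl, Kirpichnikova and
Lassas \cite{DKL}, which builds on \cite{BKLS}. There a regularized
least squares problem, formed from measured quantities, cuts a wave off
to a domain of influence, and a rescaled difference of two cutoffs
concentrates the wave in a small set. We use such cutoffs to confine
waves to shells around $p$. Commuting a cutoff with $A$ shows that the
angular profile of a confined wave is carried from shell to shell in
the same way in any two media with the same data. We then shrink the
shell onto $p$, where the profile can be read from the data. This
replaces the missing lateral localization. It is related in spirit to
Belishev's amplitude formula \cite{B97}, but uses no geometrical optics.
Controllability from one point comes from the strong unique continuation
theorem of Lebeau \cite{Le}, in the form given by Vessella \cite{Ve}.

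Three features of the result should be noted. The measurement time is
optimal. The medium is unknown also near $p$, and the positions of the
point transducers need not be given. Finally, the boundary need not be
convex, and caustics and trapped rays are allowed.

The result also has limitations. The operator is selfadjoint, the data
include coinciding source and receiver points, and we prove no stability
estimate. We do not know whether a Taylor polynomial of some finite
order would suffice.

The paper is arranged as follows. Section \ref{defs} describes the
measurements and the controllability results. Section \ref{main} states
the main result (Theorem \ref{thm:main}), the two steps that lead to it,
and its consequences. Section \ref{proofs} contains the proofs.

\section{Definitions}\label{defs}
A \emph{medium} is a triple $(M,g,q)$, where $M$ is a compact connected
$C^\infty$ manifold of dimension $m\ge2$ with possibly empty boundary,
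$g$ is a smooth metric, and $q\in C^\infty(M)$. All functions are real
valued. The operator $A=-\Delta_g+q$ with the Neumann condition has
eigenvalues $\lambda_k$ and orthonormal eigenfunctions $\varphi_k$ in
$L^2(M)$. The intersection of the domains of its powers is
\[
\D=\{f\in C^\infty(M):\ \p_\nu A^kf|_{\p M}=0\text{ for all }k\ge0\}.
\]
The distance $d$ is the infimum of the lengths of curves in $M$, and
$B(x,r)$ is the open ball.

Let $C(t)=\cos(t\sqrt A)$, and let $\T_r$ be the space of even functions
in $C_0^\infty(-r,r)$. For $\psi\in\T_r$, the operator
$C(\psi)=\int\psi(t)C(t)\,dt$ maps $L^2(M)$ to $\D$. Its kernel is the
smooth function
\[
k_\psi(x,y)=\int\psi(t)G(t;x,y)\,dt,\qquad
G(t;x,y)=\sum_k\cos(t\sqrt{\lambda_k})\varphi_k(x)\varphi_k(y).
\]
For $t>0$, the \emph{wave kernel} $G$ is the time derivative of the
impulse response of \eqref{wave}. On $\p M\times\p M$ it is thus, up to
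sign, the time derivative of the kernel of the Neumann-to-Dirichlet map.
The operator $C(t)$ enlarges supports by at most $|t|$, and
\begin{equation}\label{group}
C(\psi)C(\psi')=C(\psi*\psi'),\qquad C(t)C(\psi)=C(\psi^t),
\end{equation}
where $\psi^t=\frac12(\psi(\cdot+t)+\psi(\cdot-t))$.

\subsection{Measurements at a point}
Put $X_p=M$ if $p$ is an interior point and $X_p=\p M$ if $p\in\p M$.
Coordinates centered at $p$ are \emph{adapted} if $g_{jk}(0)=\delta_{jk}$
and, when $p\in\p M$, they are boundary normal coordinates with
$x^m=d(x,\p M)$. The model space $H$ is $\R^m$ in the interior case and
$\{x^m\ge0\}$ in the boundary case.

A \emph{model polynomial} is a homogeneous harmonic polynomial on
$\R^m$, which in the boundary case is required to be even in $x^m$. In
that case evenness is equivalent to $\p_mP=0$ on $\{x^m=0\}$, and every
homogeneous polynomial on this hyperplane is the restriction of exactly
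one model polynomial.

\begin{definition}
For $E\subset X_p$, let $\Theta_p(E)$ be the set of limits of $x_n/|x_n|$
in adapted coordinates, where $x_n\in E\setminus\{p\}$ and $x_n\to p$.
We call $E$ \emph{thick at $p$} if no nonzero model polynomial vanishes
on $\Theta_p(E)$.
\end{definition}

On the boundary of a surface, $E$ is thick at each of its accumulation
points. In the interior of a surface, two sequences suffice if they
approach $p$ in directions whose angle is an irrational multiple of
$\pi$. In every dimension, a sequence is thick if $\Theta_p(E)$ contains
an open subset of the unit sphere of $T_pX_p$. Zero sets of harmonic
polynomials play a similar role for spherical means \cite{AQ}.

\begin{definition}\label{def:match}
Two media $(M_j,g_j,q_j)$, $j=1,2$, \emph{match at $(p_1,p_2)$ up to
time $2T$} if one of the following conditions holds.
\begin{itemize}
\item[(A)] The dimensions are equal, and the points $p_j$ are both
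interior or both boundary points. In some coordinates on $X_{p_j}$
centered at $p_j$, the restrictions of $k^j_\psi$ to
$X_{p_j}\times X_{p_j}$ have the same Taylor series at $(p_j,p_j)$ for
all $\psi\in\T_{2T}$.
\item[(B)] There are a set $E\subset X_{p_1}$, containing $p_1$ and
thick at $p_1$, and a map $\Phi\colon E\to M_2$ with $\Phi p_1=p_2$, such
that
\[
k^1_\psi(x,y)=k^2_\psi(\Phi x,\Phi y),\qquad x,y\in E,\ \psi\in\T_{2T}.
\]
\end{itemize}
\end{definition}

No regularity of $\Phi$ is assumed. From now on we write
$\rho_j=d(p_j,\cdot)$ and $B_j(r)=B(p_j,r)$.

To treat both cases together we introduce \emph{sensors}, which are
functionals $\sigma^j_i$ on $C^\infty(M_j)$ indexed by $i\in I$, and
subsets $I_\e\subset I$. In case (A), $I=I_\e$ is the set of
multi-indices in the variables of $X_{p_j}$, and
$\sigma^j_if=\p^if(p_j)$. In case (B), $I=E$ and $I_\e=E\cap B_1(\e)$,
with $\sigma^1_xf=f(x)$ and $\sigma^2_xf=f(\Phi x)$.

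\begin{lemma}[Properties of sensors]\label{lem:sensors}
Matching media have the same model space $H$ at $p_1$ and $p_2$, and
there are adapted coordinates at these points such that the following
hold.
\begin{itemize}
\item[(S1)] For every $\eta>0$ there is $\e>0$ such that the sensors
$\sigma_i^j$, $i\in I_\e$, are supported in $B_j(\eta)$.
\item[(S2)] Let $f_j\in C^\infty(M_j)$ satisfy $f_j=P_j+O(|x|^{k+1})$,
where $P_j$ is a model polynomial of degree $k$ or zero. If
$\sigma_i^1f_1=\sigma_i^2f_2$ for all $i$ in some $I_\e$, then $P_1=P_2$.
\end{itemize}
\end{lemma}

\subsection{Controllability for wave equation}
Let $w^j_{\psi,i}\in\D_j$ be obtained by applying $\sigma^j_i$ to the
second variable of $k^j_\psi$. It is the state of a wave emitted by the
sensor $i$ with a time profile determined by $\psi$. We have
\begin{equation}\label{dual}
\bra f,w^j_{\psi,i}\cet=\sigma^j_i(C_j(\psi)f),\qquad f\in L^2(M_j).
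\end{equation}
By \eqref{group} this gives the Blagovestchenskii identity
\begin{equation}\label{blago}
\bra w^j_{\psi,i},w^j_{\psi',i'}\cet
=(\sigma^j_i\otimes\sigma^j_{i'})\,k^j_{\psi*\psi'}.
\end{equation}
For $\psi,\psi'\in\T_T$ the right hand side is the same in both media.

We use two unique continuation theorems. For the first, see
\cite{Ta,KKL,LL}.

\begin{proposition}[Tataru]\label{prop:tataru}
Let $v$ be a smooth solution of $v_{tt}-\Delta_gv+qv=0$ in
$M\times(-\tau,\tau)$ that vanishes on $\omega\times(-\tau,\tau)$, where
$\omega\subset M$ is open. Then $v(x,0)=0$ whenever $d(x,\omega)<\tau$.
\end{proposition}

The second was proved for smooth coefficients in \cite{Le}, and in the
following form in \cite{Ve}.

\begin{proposition}[Lebeau, Vessella]\label{prop:sucp}
In a ball around $0\in\R^m$, let $a(x)$ be a symmetric, uniformly positive
Lipschitz matrix and let $b(x)$, $c(x)$ be bounded. Let $v\in C^2$ solve
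$v_{tt}=\operatorname{div}(a\nabla v)+b\cdot\nabla v+cv$ for $|t|<\tau$.
If
\[
\sup_{|t|<\tau}\|v(\cdot,t)\|_{L^2(|x|<r)}=O(r^N)\quad
\text{as $r\to0$, for every }N,
\]
then $v$ vanishes in a neighborhood of $\{0\}\times(-\tau,\tau)$.
\end{proposition}

Let $\W_j(r,\e)$ be the closed span in $L^2(M_j)$ of the waves
$w^j_{\psi,i}$ with $\psi\in\T_r$ and $i\in I_\e$. We identify functions
on subsets of $M_j$ with their extensions by zero.

\begin{proposition}[Controllability from one point]\label{prop:control}
For every $r>0$,
\[
\bigcap_{\e>0}\W_j(r,\e)=L^2(B_j(r)).
\]
\end{proposition}

Lemma \ref{lem:sensors} and Proposition \ref{prop:control} are proved in
Section \ref{proofs}.

\section{Cutoffs and main results}\label{main}
Theorems \ref{thm:cut}, \ref{thm:shell} and \ref{thm:main} concern two
media that match at $(p_1,p_2)$ up to time $2T$.

\subsection{Cutoff of wave}
Fix $r\le T$ and one of the media. Let $w_1,w_2,\dots$ be waves
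$w_{\psi,i}$, with $\psi\in\T_r$ and $i\in I_\e$, whose span is dense in
$\W(r,\e)$. Let $K_n$ be the Gram matrix of the first $n$ of them. The
functional
\[
\Big\|f-\sum_{l\le n}c_lw_l\Big\|^2+\alpha|c|^2
\]
has the minimizer $c=(K_n+\alpha)^{-1}(\bra f,w_l\cet)_{l\le n}$. As
$\alpha\to0$ and then $n\to\infty$, the sum tends to the orthogonal
projection of $f$ onto $\W(r,\e)$. Hence, by Proposition
\ref{prop:control},
\begin{equation}\label{cutoff}
\chi_{B(p,r)}f=\lim_{\e\to0}\lim_{n\to\infty}\lim_{\alpha\to0}
\sum_{l\le n}c_lw_l .
\end{equation}
This is the cutoff of \cite{BKLS,DKL}, performed from one point. When $f$
is itself a wave, \eqref{blago} shows that the coefficients $c_l$ depend
only on the data. The same sources therefore produce the cutoff in both
media. The next theorem records this in operator form. We denote by
$\D_j^T$ the functions in $\D_j$ with compact support in $B_j(T)$.

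\begin{theorem}[Cutoff of wave]\label{thm:cut}
The map $w^1_{\psi,i}\mapsto w^2_{\psi,i}$, $\psi\in\T_T$, $i\in I$,
extends to a unitary map between the closed spans of these waves. It
restricts to a unitary map $U\colon L^2(B_1(T))\to L^2(B_2(T))$ with the
following properties.
\begin{itemize}
\item[(i)] $U(h(\rho_1)f)=h(\rho_2)Uf$ for every bounded Borel function
$h$.
\item[(ii)] $UC_1(t)f=C_2(t)Uf$ if $f\in L^2(B_1(r))$ and $r+|t|<T$.
\item[(iii)] $U\D_1^T=\D_2^T$, and $UA_1f=A_2Uf$ for $f\in\D_1^T$.
\item[(iv)] $\sigma_i^1f=\sigma_i^2Uf$ for $f\in\D_1^T$ and $i\in I$.
\end{itemize}
\end{theorem}

\subsection{Waves on thin shells}
Property (i) still allows $U$ to mix the points of each sphere around
$p_1$. Our next result excludes this.

We identify $T_{p_j}M_j$ with $\R^m$ by the coordinates of Lemma
\ref{lem:sensors}. Let $\Sigma=S^{m-1}$ in the interior case and
$\Sigma=\{\theta\in S^{m-1}:\theta^m>1/2\}$ in the boundary case. Fix
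$r_0\in(0,T)$ so small that $(r,\theta)\mapsto\exp_{p_j}(r\theta)$ is a
diffeomorphism of $(0,r_0)\times\Sigma$ onto an open subset $Z_j$ of the
interior of $M_j$, on which $\rho_j=r$. This is possible because short
geodesics minimize length in a closed extension of $M_j$, and those
with directions in $\Sigma$ stay in $M_j$.

\begin{theorem}[Waves on shells]\label{thm:shell}
The map $\Psi_0=\exp_{p_2}\circ\exp_{p_1}^{-1}\colon Z_1\to Z_2$ is an
isometry, $q_1=q_2\circ\Psi_0$, and $Uf=f\circ\Psi_0^{-1}$ for all
$f\in L^2(Z_1)$.
\end{theorem}

In the interior case $Z_j$ is a punctured ball, and the conclusion
extends to the whole ball by continuity.

Let us outline the proof. We take a function supported in a shell, with
angular profile $a(\theta)$. By (i) and (iii), its image under $U$ has a
profile $b(\theta)$ that does not depend on the radius of the shell. By
(iv), $U$ preserves harmonic leading terms at the center. These are
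dense on the sphere, so shrinking the shell gives $b=a$. In the boundary
case the distance function may be nonsmooth near glancing directions.
We avoid this region by observing that the part in $Z_2$ already carries
the whole norm.

\subsection{Determination of the medium}
We can now state the main result.

\begin{theorem}[Determination from one point]\label{thm:main}
If two media match at $(p_1,p_2)$ up to time $2T$, then there is a smooth
isometry $\Psi$ of $B_1(T)$ onto $B_2(T)$ such that $\Psi p_1=p_2$ and
$q_1=q_2\circ\Psi$. In case {\rm(B)}, $\Psi=\Phi$ on $E\cap B_1(T)$. If
$T>\max\rho_1$, then $\Psi$ maps $M_1$ onto $M_2$.
\end{theorem}

The time is optimal, since by the finite speed of propagation the data
in (A) do not depend on the medium outside the closed ball of radius
$T$. The heat kernel at the sensors, known for all times, determines
$k_\psi$ there for every $\psi$, and so do the eigenvalues together with
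the values or Taylor series of the eigenfunctions. The theorem therefore
applies to these data as well.

\begin{corollary}[Surfaces]\label{cor:surf}
Let $M_1$ be a surface, $E\subset\p M_1$ an infinite set, and
$T>\operatorname{diam}M_1$. If $\Phi\colon E\to M_2$ satisfies
$G_1(t;x,y)=G_2(t;\Phi x,\Phi y)$ for $x,y\in E$ and $|t|<2T$, then $\Phi$
extends to an isometry of $M_1$ onto $M_2$ that carries $q_1$ to $q_2$.
\end{corollary}

The following example shows that the word ``infinite'' cannot be
weakened, and that thickness cannot be dropped in higher dimensions.

\begin{proposition}[Counterexample]\label{prop:example}
For all $m\ge2$ and $N\ge1$ there are two $m$-dimensional media that are
not homeomorphic, but whose wave kernels agree for all times on a union
of $N$ disjoint $(m-2)$-spheres in the boundary. For $m=2$ this set
consists of $2N$ points.
\end{proposition}

When the spectrum is simple, Wang, Wyman and Xi \cite{WWX} recover the
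metric from the diagonal of the heat kernel on the whole manifold. One
point suffices here too.

\begin{corollary}[Diagonal data]\label{cor:diag}
Let $A_1$ and $A_2$ have simple spectra, and let $p_j$ and the coordinates
be as in {\rm(A)}. Suppose that, for all $s>0$, the functions
$x\mapsto e^{-sA_j}(x,x)$ on $X_{p_j}$ have the same Taylor series at
$p_j$. Then there is an isometry of $M_1$ onto $M_2$ that carries $p_1$
to $p_2$ and $q_1$ to $q_2$.
\end{corollary}

Milnor's isospectral flat tori \cite{Mi} show that the assumption on the
spectrum cannot simply be omitted.

\section{Proofs}\label{proofs}
We first prove the two statements left open in Section \ref{defs}.

\begin{proof}[Proof of Lemma \ref{lem:sensors}]
Take $\zeta\in\T_{2T}$ equal to one near $0$, and let $k_s=k_{\psi_s}$,
where $\psi_s(t)=\zeta(t)(4\pi s)^{-1/2}e^{-t^2/4s}$. Without $\zeta$ this
would be the kernel of $e^{-sA}$. Integrating by parts with
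$\p_t^2C=-AC$, we see that $\zeta$ changes the kernel by $O(s^\infty)$ in
$C^\infty(M\times M)$. Let $\beta_s(v,v')$ be the mixed second derivative
of $k_s$ at $(p,p)$ in the directions $v,v'\in T_pX_p$. Put $\kappa=1$ in
the interior and $\kappa=2$ on the boundary. The leading term in the
short time expansion of the Neumann heat kernel is the heat kernel of
$H$, see \cite{Gr}. Thus, as $s\to0$,
\begin{align}
(4\pi s)^{m/2}k_s(x,y)&\to
\begin{cases}\kappa(x),&x=y,\\0,&x\ne y,\end{cases}\label{heat0}\\
2s(4\pi s)^{m/2}\beta_s(v,v')&\to\kappa(p)\,g(v,v').\label{heat2}
\end{align}

In case (A), \eqref{heat2} shows that the two metrics agree at $p_j$ in
the given coordinates on $X_{p_j}$. After the same linear change in both
media, these coordinates are adapted, or extend to adapted ones.
Property (S1) is trivial. In (S2) we get $P_1=P_2$ on $T_pX_p$, and this
determines a model polynomial.

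Consider case (B). By \eqref{heat0}, the dimensions are equal and
$\kappa(\Phi x)=\kappa(x)$ for $x\in E$. In particular
$\Phi E\subset X_{p_2}$. If $x_n\to p_1$ in $E$ and $\Phi x_n\to z$, then
$k^2_s(z,p_2)=k^1_s(p_1,p_1)$ for all $s$, so $z=p_2$ by \eqref{heat0}. As
$M_2$ is compact, $\Phi$ is continuous at $p_1$. This is (S1).

For fixed $s$ and $x,y\to p$ in $X_p$, we have in coordinates
\[
k_s(x,y)-k_s(x,p)-k_s(p,y)+k_s(p,p)=\beta_s(x,y)+o(|x||y|).
\]
The left hand side is preserved by $\Phi$. Taking $x=y$ and $s$ so small
that $\beta^2_s$ is positive definite, we obtain $|\Phi x|\le C|x|$ near
$p_1$. Suppose now that $x_n,y_n\to p_1$ in $E\setminus\{p_1\}$, and that
\[
\frac{(x_n,\Phi x_n)}{|x_n|}\to(\theta,\theta'),\qquad
\frac{(y_n,\Phi y_n)}{|y_n|}\to(\xi,\xi').
\]
Then $\beta^1_s(\theta,\xi)=\beta_s^2(\theta',\xi')$ for all $s$, so
$g_1(\theta,\xi)=g_2(\theta',\xi')$ by \eqref{heat2}. It follows that
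$\theta'$ depends only on $\theta$. By thickness, $\Theta_{p_1}(E)$ spans
$T_{p_1}X_{p_1}$, and therefore $\theta\mapsto\theta'$ extends to a linear
isometry onto $T_{p_2}X_{p_2}$. Choose adapted coordinates in which it is
the identity. Then $x_n/|x_n|\to\theta$ implies
$\Phi x_n/|x_n|\to\theta$. Dividing $f_1(x_n)=f_2(\Phi x_n)$ by $|x_n|^k$
gives $P_1=P_2$ on $\Theta_{p_1}(E)$, and (S2) follows from thickness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
We omit the index $j$. By (S1) and the finite speed of propagation,
functions in the intersection are supported in $\{\rho\le r\}$. The set
$\{\rho=r\}$ has measure zero, because $|\nabla\rho|=1$ almost
everywhere. It remains to show that a function $f$ orthogonal to
$\W(r,\e)$ vanishes in $B(p,r)$.

Let $0<\eta<r$ and $\psi\in\T_\eta$. The function $v(t)=C(t)C(\psi)f$ is a
smooth solution of the wave equation with the Neumann condition. By
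\eqref{group} and \eqref{dual},
\[
\sigma_iv(t)=\bra f,w_{\psi^t,i}\cet=0,\qquad i\in I_\e,\ |t|<r-\eta.
\]
We claim that all these $v(t)$ vanish to infinite order at $p$.
Otherwise, let $k$ be the smallest order of vanishing that occurs, and
write $v(t)=P_t+O(|x|^{k+1})$ with $P_t$ homogeneous of degree $k$. Then
$Av=-v_{tt}=O(|x|^k)$, and the terms of degree $k-2$ give $\Delta P_t=0$.
In the boundary case we also have $\p_mP_t=0$ on $\{x^m=0\}$. Thus $P_t$
is a model polynomial. Applying (S2) with the zero function in the other
medium gives $P_t=0$ for all $t$, contrary to the choice of $k$.

If $p\in\p M$, extend $v$, $q$ and the coefficients of $g$ evenly in $x^m$.
In boundary normal coordinates the extended metric is Lipschitz, and by
the Neumann condition the extended $v$ is a $C^2$ solution. So
Proposition \ref{prop:sucp} applies in both cases. For every
$\tau<r-\eta$, it shows that $v$ vanishes on $\omega\times(-\tau,\tau)$ for
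some neighborhood $\omega$ of $p$. By Proposition \ref{prop:tataru},
$C(\psi)f=v(0)$ vanishes in $B(p,r-\eta)$. Letting $\psi$ run through an
approximate identity, we get $f=0$ in $B(p,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}
By \eqref{blago}, the map in question preserves inner products, so it is
well defined and extends to a unitary map between the closed spans. For
$r\le T$ it maps $\W_1(r,\e)$ onto $\W_2(r,\e)$. By Proposition
\ref{prop:control} it maps $L^2(B_1(r))$ onto $L^2(B_2(r))$. Thus $U$ is
unitary and intertwines the cutoffs \eqref{cutoff}. This is (i) for the
functions $h=\chi_{[0,r)}$, which generate all bounded Borel functions on
$[0,T)$.

Since $C_j(t)w^j_{\psi,i}=w^j_{\psi^t,i}$, and $\psi^t\in\T_T$ when
$\psi\in\T_r$ and $r+|t|<T$, property (ii) follows by density. A function
$f$ is in the domain of $A$ if and only if $2t^{-2}(f-C(t)f)$ converges in
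$L^2$ as $t\to0$, and then the limit is $Af$. Applying this repeatedly to
$U$ and $U^{-1}$ gives (iii).

Finally, \eqref{dual} gives
$\sigma^1_i(C_1(\psi)f)=\sigma^2_i(C_2(\psi)Uf)$ for $\psi\in\T_T$. If
$f\in\D$ and $\psi$ runs through an approximate identity, then
$C(\psi)f\to f$ in $C^\infty(M)$. This proves (iv). \qed

\subsection{Proof of Theorem \ref{thm:shell}}
We begin at the center of the shells.

\begin{lemma}[Leading terms]\label{lem:lead}
For every model polynomial $P$ of degree $k$ there is $f\in\D_1^T$ such
that both $f$ and $Uf$ are of the form $P+O(|x|^{k+1})$.
\end{lemma}

\begin{proof}
In the interior case let $f$ be $P$ times a cutoff function. In the
boundary case write $x=(x',x^m)$. Put $f_0=\zeta(x')P(x',0)$, where
$\zeta=1$ near $0$ has small support, and $f_1=0$. Solve $A_1f=0$ as a
formal power series $\sum_l f_l(x')(x^m)^l/l!$. By induction, $f_l$ is
obtained from $f_0$ by a differential operator of order at most $l$. By
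Borel's lemma there is a smooth $f$ with these normal derivatives,
supported near $p_1$. The function $A_1f$ vanishes to infinite order on
$\p M_1$, so $f\in\D_1^T$. Since $f_l=O(|x'|^{k-l})$ for $l\le k$, we have
$f=O(|x|^k)$. The term of degree $k$ is harmonic and has the same Cauchy
data on $\{x^m=0\}$ as $P$, so it equals $P$.

A smooth function vanishes to order at least $l$ at $p_j$ if and only if
its norm in $L^2(B_j(r))$ is $O(r^{l+m/2})$. By Theorem
\ref{thm:cut}(i), $U$ preserves these norms. Hence
$Uf=Q+O(|x|^{k+1})$, with $Q$ homogeneous of degree $k$. If $k\ge2$, then
$A_1f=O(|x|^{k-1})$ because $P$ is harmonic. Therefore also
$A_2Uf=UA_1f=O(|x|^{k-1})$, which means that $\Delta Q=0$. In the boundary
case $Uf$ satisfies the Neumann condition. So $Q$ is a model polynomial,
and $Q=P$ by Theorem \ref{thm:cut}(iv) and (S2).
\end{proof}

In the polar coordinates on $Z_j$, write the volume as
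$J_j(r,\theta)\,dr\,d\theta$. Fix $a\in C_0^\infty(\Sigma)$. For
$\chi\in C_0^\infty(0,r_0)$ define
\[
f^j_\chi=\chi(r)a(\theta)J_j^{-1/2}\in C_0^\infty(Z_j),\qquad
F_\chi=Uf^1_\chi\in\D_2^T.
\]
Note that $\|f^j_\chi\|=\|\chi\|_{L^2(\R)}\|a\|_{L^2(\Sigma)}$.

\begin{lemma}[Transport between shells]\label{lem:transport}
There is $b\in C^\infty(\Sigma)$ such that
$F_\chi=\chi(r)b(\theta)J_2^{-1/2}$ in $Z_2$ for all $\chi$.
\end{lemma}

\begin{proof}
Let $h\in C_0^\infty(0,r_0)$. By Theorem \ref{thm:cut}(i),
$h(\rho_2)F_\chi=F_{h\chi}=\chi(\rho_2)F_h$. Hence there is a smooth
function $b(r,\theta)$, independent of $\chi$, such that
$F_\chi=\chi bJ_2^{-1/2}$ in $Z_2$.

By the Gauss lemma, $A_j=-J_j^{-1}\p_rJ_j\p_r$ plus an operator that
contains no derivatives in $r$. Thus, for any smooth $u(r,\theta)$,
\begin{equation}\label{comm}
(A_jh-hA_j)(uJ_j^{-1/2})=-(2h'\p_ru+h''u)J_j^{-1/2}.
\end{equation}
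For $j=1$ and $u=\chi a$ this reads
\[
A_1f^1_{h\chi}-h(\rho_1)A_1f^1_\chi=-f^1_{2h'\chi'+h''\chi}.
\]
Applying $U$, we obtain
\[
A_2F_{h\chi}-h(\rho_2)A_2F_\chi=-F_{2h'\chi'+h''\chi}.
\]
In $Z_2$ the left hand side is given by \eqref{comm} with $u=\chi b$.
Comparing the two sides yields $h'\chi\,\p_rb=0$. Since $h$ and $\chi$ are
arbitrary, $\p_rb=0$.
\end{proof}

\begin{lemma}[Shrinking the shell]\label{lem:shrink}
We have $b=a$.
\end{lemma}

\begin{proof}
Let $S=S^{m-1}\cap H$, and extend $a$ by zero to $S$. Take a finite sum
$P=\sum_kP_k$, where $P_k$ is a model polynomial of degree $k$. Let $u_k^1$
be the function given by Lemma \ref{lem:lead} for $P_k$, and put
$u_k^2=Uu_k^1$. Fix a nonzero $\chi\in C_0^\infty(1,2)$, and for small $\e$
set
\[
\chi_\e(r)=\chi(r/\e),\qquad
v^j_\e=\chi_\e(\rho_j)\sum_k\rho_j^{-k-(m-1)/2}u_k^j.
\]
By Theorem \ref{thm:cut}(i), $Uv_\e^1=v_\e^2$.

In adapted coordinates we have, near $p_j$,
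\[
\rho_j(x)=|x|(1+o(1)),\quad \exp_{p_j}(r\theta)=r\theta+O(r^2),\quad
J_j=r^{m-1}(1+o(1)),
\]
and the volume density tends to one. Consequently, as $\e\to0$,
\[
\e^{(m-1)/2}(f^j_{\chi_\e}-v^j_\e)(\e z)\to
\chi(|z|)\,|z|^{-(m-1)/2}(a-P)(z/|z|),\qquad z\in H.
\]
The functions on the left are uniformly bounded and supported in a fixed
ball. Since $\|\chi_\e\|=\e^{1/2}\|\chi\|$, it follows that
\[
\|f^j_{\chi_\e}-v^j_\e\|\,/\,\|\chi_\e\|\to\|a-P\|_{L^2(S)},\qquad j=1,2.
\]
On the other hand, by Lemma \ref{lem:transport} and the unitarity of $U$,
\[
\|\chi_\e\|\,\|b-a\|_{L^2(\Sigma)}
\le\|Uf^1_{\chi_\e}-f^2_{\chi_\e}\|
\le\|f^1_{\chi_\e}-v^1_\e\|+\|v_\e^2-f^2_{\chi_\e}\|.
\]
Thus $\|b-a\|_{L^2(\Sigma)}\le2\|a-P\|_{L^2(S)}$. The sums $P$ are dense in
$L^2(S)$. Indeed, in the boundary case we extend a function evenly to the
sphere and expand it in spherical harmonics. Hence $b=a$.
\end{proof}

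\begin{proof}[Proof of Theorem \ref{thm:shell}]
By the last two lemmas, $Uf^1_\chi=f^2_\chi$ in $Z_2$. These two functions
have the same norm in $L^2(M_2)$, so $Uf^1_\chi$ vanishes outside $Z_2$.
As $a$ and $\chi$ vary, the functions $f^1_\chi$ span a dense subspace of
$L^2(Z_1)$. Therefore, in polar coordinates,
\[
Uf=\mu f,\qquad \mu=(J_1/J_2)^{1/2},\qquad f\in L^2(Z_1).
\]
Theorem \ref{thm:cut}(iii) gives $A_2(\mu f)=\mu A_1f$ for
$f\in C_0^\infty(Z_1)$. The principal symbols show that $g_1=g_2$ in polar
coordinates. Then $\mu=1$, and finally $q_1=q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $x\in B_1(T)$ and $y\in B_2(T)$, write $x\sim y$ if $f(x)=Uf(y)$ for
all $f\in\D_1^T$.

Every neighborhood of a point $x$ supports a function in $\D$ that is
nonzero at $x$. By \eqref{heat0} we can take $k_s(\cdot,x)$, with $s$ and
the support of $\zeta$ small. Using these functions in both media, we see
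that $\sim$ is the graph of an injective map $\Psi$, defined on a set
$\Omega\subset B_1(T)$. With Theorem \ref{thm:cut}(i) they also show that
$\rho_2(\Psi x)=\rho_1(x)$. The relation $\sim$ is closed, and the sets
$\{\rho_j\le r\}$ are compact. Hence $\Omega$ and $\Psi\Omega$ are closed
in $B_1(T)$ and $B_2(T)$, respectively, and $\Psi$ is a homeomorphism
between them.

Let $Y$ be the set of points of $B_1(T)$ that are not on $\p M_1$. It is
connected. Call $x\in Y$ \emph{good} if there is an isometry $\Psi_Z$ of a
neighborhood $Z\subset Y$ of $x$ onto an open subset of
$B_2(T)\setminus\p M_2$ such that
\[
q_1=q_2\circ\Psi_Z,\qquad Uf=f\circ\Psi_Z^{-1}\quad\text{for }f\in L^2(Z).
\]
Taking inner products of such $f$ with functions in $\D_1^T$ shows that
then $Z\subset\Omega$ and $\Psi=\Psi_Z$ on $Z$. The good points form an
open set, which is nonempty by Theorem \ref{thm:shell}.

\begin{lemma}[Continuation]
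Every point of $Y$ is good.
\end{lemma}

\begin{proof}
Suppose not. Since $Y$ is connected, there is a small geodesic ball of
good points whose boundary sphere contains a point $p'\in Y$ that is not
good. As $\Omega$ is closed, $p'\in\Omega$. Put
\[
\tau=(T-\rho_1(p'))/6,\qquad E'=\Omega\cap B(p',\tau).
\]
The set $\Theta_{p'}(E')$ contains a hemisphere, so $E'$ is thick at $p'$.

Let $x\in E'$, $\psi\in\T_{2\tau}$ and $r=\rho_1(p')+3\tau$. The waves
$w^1=k^1_\psi(\cdot,x)$ and $w^2=k^2_\psi(\cdot,\Psi x)$ are supported in
$B_1(r)$ and $B_2(r)$. If $f\in L^2(B_1(r))$, then
$C_1(\psi)f\in\D_1^T$, and Theorem \ref{thm:cut}(ii) gives
\[
\bra Uw^1,Uf\cet=(C_1(\psi)f)(x)=(C_2(\psi)Uf)(\Psi x)=\bra w^2,Uf\cet .
\]
Since $Uf$ ranges over $L^2(B_2(r))$, we conclude that
\begin{equation}\label{same}
Uk^1_\psi(\cdot,x)=k^2_\psi(\cdot,\Psi x).
\end{equation}
Evaluation at $y\sim\Psi y$ yields $k^1_\psi(y,x)=k^2_\psi(\Psi y,\Psi x)$
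for $x,y\in E'$. Thus the media match at $(p',\Psi p')$ up to time
$2\tau$, in the sense of (B).

Let $U'$ be the map that Theorem \ref{thm:cut} associates with these new
data. By \eqref{same}, $U'$ is a restriction of $U$. The point $p'$ is
interior, so Theorem \ref{thm:shell}, applied to $U'$, gives an isometry on
a whole ball around $p'$. Hence $p'$ is good, which is a contradiction.
\end{proof}

Since $Y$ is dense in $B_1(T)$, we have $\Omega=B_1(T)$. If the closed set
$\Psi\Omega$ were not all of $B_2(T)$, there would be a nonzero
$F\in\D_2^T$ vanishing on it. Then $U^{-1}F$ would vanish identically,
which is impossible. So $\Psi$ is a homeomorphism of $B_1(T)$ onto
$B_2(T)$. Off the boundary it is a smooth isometry with
$q_1=q_2\circ\Psi$.

Near the boundary, $\Psi$ preserves the distance to the boundary and the
normal geodesics. In boundary normal coordinates it therefore has the
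form $(x',x^m)\mapsto(\Psi'(x'),x^m)$. The map $\Psi'$ is a local
diffeomorphism, as we see by fixing $x^m>0$. Hence $\Psi$ is a smooth
isometry up to the boundary.

The identity $\rho_2\circ\Psi=\rho_1$ gives $\Psi p_1=p_2$. In case (B),
let $x\in E\cap B_1(T)$. By Theorem \ref{thm:cut}(iv), $f(x)=Uf(\Phi x)$
for all $f\in\D_1^T$. Choosing $f(x)\ne0$ shows that $\Phi x\in B_2(T)$, and
so $\Psi x=\Phi x$. Finally, if $T>\max\rho_1$, then $B_2(T)=\Psi M_1$ is
compact and open, and hence equals $M_2$. \qed

\subsection{Proofs of the corollaries and the counterexample}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
The set $E$ has an accumulation point $p_1\in\p M_1$, and it is thick
there. If $p_1\notin E$, choose $x_n\to p_1$ in $E$ such that $\Phi x_n$
converges, and define $\Phi p_1$ to be the limit. The kernels $k^j_\psi$ are
continuous, so (B) holds on $E\cup\{p_1\}$. Now apply Theorem
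\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Let $\phi^j_\lambda$ be the Taylor series on $X_{p_j}$ of a normalized
eigenfunction of $A_j$ with eigenvalue $\lambda$, and zero if $\lambda$ is
not an eigenvalue. Each Taylor coefficient of the diagonal is a
Dirichlet series in $s$. By the uniqueness of such series,
$(\phi^1_\lambda)^2=(\phi^2_\lambda)^2$ for all $\lambda$. Formal power
series form an integral domain, so $\phi^1_\lambda=\pm\phi^2_\lambda$. Thus
$\phi^j_\lambda(x)\phi^j_\lambda(y)$ does not depend on $j$, and (A) holds
for every $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $\mathbb T=\R^{m-1}/\mathbb Z^{m-1}$. From each of the flat manifolds
\[
\mathbb T\times(\R/2\mathbb Z)\qquad\text{and}\qquad
\mathbb T\times[-1,1]
\]
remove the same $N$ small open balls, with disjoint closures and with
centers on $\{x^m=0\}$. Call the results $M_1$ and $M_2$, and take
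$q_j=0$. They have $N$ and $N+2$ boundary components, so they are not
homeomorphic.

Both are symmetric under $x^m\mapsto-x^m$. Restriction identifies the
even functions in $H^1(M_j)$ with $H^1$ of the common half
$\{0\le x^m\le1\}$, and it halves the squared norm and the Dirichlet
integral. Hence the even Neumann eigenfunctions and their eigenvalues
are the same for $j=1,2$. The odd eigenfunctions vanish on $\{x^m=0\}$.
Therefore $G_1=G_2$ on this hypersurface, which meets the boundary in $N$
spheres of dimension $m-2$.
\end{proof}

\end{document}
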